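\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\scr=\mathcal
\let\from=\leftarrow
\def\Z{\mathbb Z}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\Sp{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{Topoi of excisive presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the small $\infty$-categories that embed in an $\infty$-topos as full subcategories closed under finite limits and finite colimits.
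In particular, an elementary $\infty$-topos embeds in this way exactly when it contains a coproduct of countably many copies of its final object.
\end{abstract}

\maketitle

Let $\scr C$ be a small $\infty$-category with finite limits and finite colimits, and call a functor \emph{exact} if it preserves both. We study the following embedding problem:

\begin{question}\label{q:main}
When does $\scr C$ admit a fully faithful exact functor to an $\infty$-topos?
\end{question}

One necessary condition is descent: finite colimits in $\scr C$ must be \emph{van Kampen}, that is, sent to limits by $X\mapsto\scr C_{/X}$. This is not sufficient, since Rasekh's filter quotients satisfy descent but can have nonstandard natural numbers \cite{RasekhF}.
For ordinary categories, such problems were studied by Freyd for elementary topoi \cite{Freyd}, by Lack for pushouts along monomorphisms \cite{Lack}, and by Garner and Lack for general classes of colimits \cite{GL}. There the embedding always comes from a Grothendieck topology.
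For $\infty$-categories, topologies take care of finite coproducts and quotients of groupoids \cite[\S A.6]{SAG}, and of certain pushouts along monomorphisms \cite{Voevodsky,AHW}. Other pushouts call for localizations of presheaves that are not topological.\footnote{Dheer has shown that every $\infty$-topos has a site \cite{Dheer}, but this requires changing the underlying $\infty$-category, and it does not tell us which diagrams in $\scr C$ an embedding can preserve.}
The basic example, due to Biedermann and Rezk, is the $\infty$-topos of excisive functors \cite[Remark 6.1.1.11]{HA}. Hoyois generalized it by showing that the families of objects of a presentable $\infty$-category form an $\infty$-topos iff its weakly contractible colimits are van Kampen \cite{Hoyois}.
General theories of non-topological sheaves have since been developed \cite{ABFJ,Stenzel}, but we know of no earlier answer to Question~\ref{q:main}.

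We answer it in Theorem~\ref{thm:main} and Corollary~\ref{cor:answer}: the missing axiom is the convergence of W\"arn's zigzag construction \cite{Warn}. The axiom follows from descent when $\scr C$ has countable coproducts (Corollary~\ref{cor:countable}), and it reduces to a single condition when $\scr C$ is an elementary $\infty$-topos (Corollary~\ref{cor:elementary}). We also determine when excision by itself defines a left exact localization (Corollary~\ref{cor:excision}), and to what extent $\infty$-topoi are characterized by descent for finite colimits (Corollary~\ref{cor:presentable} and Example~\ref{ex:sharp}).

It is useful to allow restricted classes of pushouts, so for now we only assume that $\scr C$ has finite limits. A \emph{cone} is a diagram $A_0\to A_1\to\dotsb\to A$, that is, a sequence in $\scr C_{/A}$. Its \emph{base changes} and its \emph{diagonals} are the cones
\[
(T\times_AA_m)_{m\geq 0}\to T\qquad\text{and}\qquad (A_n\times_{A_m}A_n)_{m\geq n}\to A_n\times_AA_n,
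\]
for $T\to A$ and $n\geq 0$. A class of cones is \emph{closed} if it is stable under these two operations.

Let $Q$ be a pushout square
\[
\begin{tikzcd}
W\ar[r]\ar[d] & V\ar[d]\\ U\ar[r] & X\rlap,
\end{tikzcd}
\]
let $S$ be the span $U\from W\to V$, and let $s$ be a section of $U\to X$. The \emph{zigzag} of $(Q,s)$ is the sequence of spans $S_n=(U_n\from W_n\to V_n)$ over $S$ defined as follows. We start with $U_0=X$, which maps to $U$ by $s$, and $W_0=V_0=X\times_UW$. We then set
\begin{align*}
V_{n+1}&=V_n, & W_{n+1}&=V_n\times_VW, & U_{n+1}&=U_n\amalg_{W_n}W_{n+1} &&\text{for $n$ even,}\\
U_{n+1}&=U_n, & W_{n+1}&=U_n\times_UW, & V_{n+1}&=V_n\amalg_{W_n}W_{n+1} &&\text{for $n$ odd,}
\end{align*}
provided that these pushouts exist. The three components of $S_0\to S_1\to\dotsb\to S$ are the \emph{zigzag cones}. By the pasting law for pushouts, every $S_n$ has pushout $X$.

We will use three facts. The first is W\"arn's theorem, and the second is also well known (compare \cite{SDR}); we recall their proofs because we need them outside of $\infty$-topoi.
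\begin{enumerate}
\item[(a)] \emph{If $Q$ is van Kampen and the sequences $U_n$, $W_n$, $V_n$ have universal colimits, then the zigzag cones are colimit cones.}
Indeed, $W_n\simeq U_n\times_UW$ for even $n$ and $W_n\simeq V_n\times_VW$ for odd $n$, so the span $\colim_nS_n$ is cartesian over $S$. Its pushout is $X$, so it is equivalent to $S$ by descent.
\item[(b)] \emph{If sequential colimits exist and are van Kampen, then the class of colimit cones is closed.}
Stability under base change is clear. Let $A=\colim_mA_m$, fix $n$, and put $E_k=\colim_{m\geq k}A_n\times_{A_m}A_k$ for $k\geq n$. By universality, the sequence $(E_k)$ is cartesian over $(A_k)$. Its colimit is $A_n$, because the pairs $(m,m)$ are cofinal among the pairs $k\leq m$. Descent now gives $E_n\simeq A_n\times_AA_n$.
\item[(c)] A class of morphisms in an $\infty$-topos is \emph{acyclic} if it contains the equivalences and is stable under composition, base change, and colimits of arrows. \emph{If $\scr A$ is acyclic, so is the class of morphisms in $\scr A$ whose diagonal is in $\scr A$} \cite[Proposition 3.3.5 and Theorem 3.3.9]{ABFJ}.
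\end{enumerate}

A class $\scr Q$ of pushout squares in $\scr C$ is \emph{admissible} if it is stable under transposition and base change, and if, for every $Q\in\scr Q$ and every section $s$, the pushouts in the zigzag of $(Q,s)$ exist and belong to $\scr Q$. For instance, if pushouts exist and are universal, the class of all pushout squares is admissible. Let $\scr Z_{\scr Q}$ be the smallest closed class containing the zigzag cones of $\scr Q$. We say that the zigzags of $\scr Q$ \emph{converge} if $\scr Z_{\scr Q}$ consists of colimit cones. A presheaf is \emph{$\scr Q$-excisive} if it takes the squares in $\scr Q$ to pullback squares.

\begin{theorem}\label{thm:main}
Let $\scr C$ be a small $\infty$-category with finite limits, $\scr Q$ an admissible class of squares, and $\scr Z\supset\scr Z_{\scr Q}$ a closed class of cones. Let $\scr X\subset\scr P(\scr C)$ be the full subcategory of $\scr Q$-excisive presheaves that take the cones in $\scr Z$ to limit cones.
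\begin{enumerate}
\item The $\infty$-category $\scr X$ is an accessible left exact localization of $\scr P(\scr C)$, hence an $\infty$-topos.
\item Suppose that $\scr Z=\scr Z_{\scr Q}$, and let $\scr Y$ be an $\infty$-topos. Restriction along $\scr C\to\scr X$ identifies the left exact colimit-preserving functors $\scr X\to\scr Y$ with the left exact functors $\scr C\to\scr Y$ that preserve the pushouts in $\scr Q$.
\item There is a fully faithful left exact functor from $\scr C$ to an $\infty$-topos that preserves the pushouts in $\scr Q$ iff the zigzags of $\scr Q$ converge.
\end{enumerate}
If $\scr C$ has a strictly initial object $0$, these assertions remain true when the presheaves in $\scr X$ are also required to be contractible on $0$, and the functors are required to preserve $0$.
\end{theorem}

\begin{proof}
Write $h$ for the Yoneda embedding. Let $\Sigma$ be the set of morphisms
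\[
\sigma_Q\colon P_Q=h_U\amalg_{h_W}h_V\to h_X\qquad\text{and}\qquad \zeta_A\colon\colim_mh_{A_m}\to h_A,
\]
where $Q$ ranges over $\scr Q$ and $A_\bullet\to A$ over $\scr Z$. Then $\scr X$ consists of the $\Sigma$-local objects. Let $\scr A$ be the smallest acyclic class containing $\Sigma$. Being stable under colimits of arrows, $\scr A$ is stable under cobase change and sequential composition. For the same reason, a morphism belongs to $\scr A$ as soon as its base changes to representable presheaves do.

We claim that the diagonal of every morphism in $\Sigma$ belongs to $\scr A$. The target of the diagonal of $\zeta_A$ is $\colim_nh_{A_n\times_AA_n}$, so any morphism to it from a representable presheaf factors through one of the terms. The base change of the diagonal to the $n$th term is
\[
\colim_{m\geq n}h_{A_n\times_{A_m}A_n}\to h_{A_n\times_AA_n},
\]
which is in $\Sigma$ since $\scr Z$ is closed.

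For $\sigma_Q$, consider a morphism $(t,t')\colon h_T\to P_Q\times_{h_X}P_Q$. Its first component $t$ lifts to $h_U$ or to $h_V$, and by transposing $Q$ we may assume that it lifts to $h_U$. The morphism $(t,t')$ factors through
\[
t\times\id\colon h_T\times_{h_X}P_Q\to P_Q\times_{h_X}P_Q,
\]
and the base change of the diagonal along $t\times\id$ is the section $h_T\to h_T\times_{h_X}P_Q$ defined by $t$. Now $h_T\times_{h_X}P_Q\simeq P_{T\times_XQ}$, and this section comes from a section of $T\times_XU\to T$. Replacing $Q$ by $T\times_XQ$, we are reduced to the following statement: if $s$ is a section of $U\to X$, the composite
\begin{equation}\label{eqn:section}\tag{$*$}
h_X\xrightarrow{s}h_U\to P_Q
\end{equation}
belongs to $\scr A$. Let $S_n$ be the zigzag of $(Q,s)$, and let $P_n=h_{U_n}\amalg_{h_{W_n}}h_{V_n}$. Then $P_0=h_X$, and \eqref{eqn:section} factors as
\[
P_0\to P_1\to P_2\to\dotsb\to\colim_nP_n\to P_Q.
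\]
For $n$ even we have
\[
P_n\simeq\bigl(h_{U_n}\amalg_{h_{W_n}}h_{W_{n+1}}\bigr)\amalg_{h_{W_{n+1}}}h_{V_n}\qquad\text{and}\qquad P_{n+1}=h_{U_{n+1}}\amalg_{h_{W_{n+1}}}h_{V_n}.
\]
Thus $P_n\to P_{n+1}$ is a cobase change of $\sigma_{Q'}$, where $Q'\in\scr Q$ is the square defining $U_{n+1}$. The case of odd $n$ is symmetric. The last morphism $\colim_nP_n\to P_Q$ is a pushout of the three morphisms $\zeta$ associated with the zigzag cones. All these morphisms are in $\scr A$, which proves the claim.

By (c) and the minimality of $\scr A$, the class $\scr A$ is stable under diagonals. It therefore has the 2-out-of-3 property. Indeed, let $f\colon F\to G$ and $g\colon G\to H$. If $f$ and $gf$ are in $\scr A$, so is $g$, being the pushout of $\id_G\from f\to gf$ in the $\infty$-category of arrows. If $g$ and $gf$ are in $\scr A$, so is $f$, since it factors as $F\to F\times_HG\to G$, a base change of the diagonal of $g$ followed by a base change of $gf$. Hence $\scr A$ contains the strongly saturated class $\overline\Sigma$ generated by $\Sigma$.

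Conversely, the morphisms all of whose base changes lie in $\overline\Sigma$ form an acyclic class, by the universality of colimits in $\scr P(\scr C)$. This class contains $\Sigma$, because the base change of a morphism in $\Sigma$ to a representable presheaf is again in $\Sigma$. So $\overline\Sigma=\scr A$. In particular $\overline\Sigma$ is stable under base change, and (1) follows from \cite[Proposition 6.2.1.1]{HTT}.

By \cite[Proposition 6.1.5.2]{HTT}, left exact colimit-preserving functors $\scr X\to\scr Y$ correspond to left exact functors $\Phi\colon\scr C\to\scr Y$ that take the squares in $\scr Q$ and the cones in $\scr Z$ to colimit diagrams. For (2), we must show that the condition on cones is automatic when $\scr Z=\scr Z_{\scr Q}$. If $\Phi$ preserves the pushouts in $\scr Q$, it takes zigzags to zigzags, so it takes zigzag cones to colimit cones by (a). By (b), the cones that $\Phi$ takes to colimit cones form a closed class, which therefore contains $\scr Z_{\scr Q}$.

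If moreover $\Phi$ is fully faithful, it reflects colimits, and so the zigzags of $\scr Q$ converge. Conversely, if they converge and $\scr Z=\scr Z_{\scr Q}$, then $\scr X$ contains the representable presheaves, and $h\colon\scr C\to\scr X$ is the desired functor. This proves (3).

For the last assertion, add the morphism $\emptyset\to h_0$ to $\Sigma$. It is its own base change along any $h_T\to h_0$, and its diagonal is an equivalence, so the same proof applies.
\end{proof}

Applied to the class of all pushout squares, the theorem settles Question~\ref{q:main}:

\begin{corollary}\label{cor:answer}
A small $\infty$-category with finite limits and finite colimits admits a fully faithful exact functor to an $\infty$-topos iff its finite colimits are universal and its zigzags converge.
\end{corollary}

\begin{proof}
Universality is necessary since it holds in every $\infty$-topos. It implies that the initial object is strict and that the class of all pushout squares is admissible, so Theorem~\ref{thm:main}(3) applies.
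\end{proof}

\begin{corollary}\label{cor:excision}
Let $\scr C$ be a small $\infty$-category with finite limits and $\scr Q$ an admissible class. The $\scr Q$-excisive presheaves form a left exact localization of $\scr P(\scr C)$ iff every zigzag cone $A_\bullet\to A$ is an equivalence of ind-objects.
\end{corollary}

\begin{proof}
The cones that are equivalences of ind-objects form a closed class, and every presheaf takes them to limit cones. Sufficiency thus follows from Theorem~\ref{thm:main}(1). Conversely, suppose that the localization is left exact. It contains the representable presheaves, and by (a) the zigzag cones are colimit cones in it. Since $\scr Q$-excisive presheaves are closed under filtered colimits, we get $\colim_mh_{A_m}\simeq h_A$ in $\scr P(\scr C)$.
\end{proof}

\begin{example}
Suppose that pushouts along monomorphisms exist and are van Kampen, and let $\scr Q$ be the class of these squares. If $W\to V$ is a monomorphism, then $W_1\simeq W_0$ and the zigzag is constant. If $W\to U$ is a monomorphism, so is $W_0\to U_0$, and universality gives
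\[
W_2=U_1\times_UW\simeq W_0\amalg_{W_0}W_1\simeq W_1,
\]
so the zigzag is constant from $S_1$ on. Hence $\scr Q$ is admissible, and $S_1\simeq S$ by (a). The $\scr Q$-excisive presheaves therefore form an $\infty$-topos containing $\scr C$. This extends Lack's embedding theorem to $\infty$-categories.
\end{example}

\begin{example}
Let $\scr C$ be stable and let $\scr Q$ consist of all pushout squares. The cofiber of $S_n\to S$ is a span whose pushout is zero. For $n=0$ its left leg is an equivalence, so $V_0\simeq V$. It follows that $W_1\simeq W$, and then that $S_1\simeq S$. We recover the fact that excisive presheaves on $\scr C$ form an $\infty$-topos, that of families of objects of $\Ind(\scr C)$ \cite{Hoyois}.
\end{example}

\begin{example}
Fix an uncountable regular cardinal $\kappa$, and let $\scr C^\op$ be the $\infty$-category of connective $\mathbb E_\infty$-rings (or of animated rings) whose homotopy groups have cardinality less than $\kappa$. Let $\scr Q$ consist of the pullback squares $R=A\times_CB$ in which at least one of $A\to C$ and $B\to C$ is surjective on $\pi_0$. They are pullback squares of spectra, so they are stable under base change. A section $s$ is a retraction $A\to R$, and the zigzag starts with $A_0=R$ and $C_0=B_0=R\otimes_AC$.

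Let $K_n^A$, $K_n^B$, $K_n^C$ be the cofibers of $A\to A_n$, $B\to B_n$, $C\to C_n$, and let $C/A$ and $C/B$ be the cofibers of $A\to C$ and $B\to C$. We show by induction that the three $K_n$ are $1$-connective and that $R\simeq A_n\times_{C_n}B_n$ in spectra; the latter means that $K_n^A\oplus K_n^B\simeq K_n^C$. For $n=0$, the module $K_0^A$ is $1$-connective since $A\to R$ has a section, and
\[
K_0^C\simeq K_0^A\otimes_AC,\qquad K_0^B\simeq K_0^A\otimes_AC/A.
\]
In the inductive step, $C_{n+1}\to C_n$ is surjective on $\pi_0$ because $C\to C_n$ is. The next pullback thus belongs to $\scr Q$ and is computed in spectra, so that $R\simeq A_{n+1}\times_{C_{n+1}}B_{n+1}$. For $n$ even we have $K^B_{n+1}=K^B_n$ and $K_{n+1}^C\simeq K_n^B\otimes_BC$, and symmetrically for $n$ odd. Hence
\[
K_{n+1}^A\simeq K_n^B\otimes_BC/B\quad\text{($n$ even)},\qquad K_{n+1}^B\simeq K_n^A\otimes_AC/A\quad\text{($n$ odd)};
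\]
compare the filtration in \cite{LT}. This completes the induction and shows that $\scr Q$ is admissible. As one of $C/A$ and $C/B$ is $1$-connective, it also shows that the connectivity of the $K_n$ tends to infinity.

Let $\scr Z$ be the class of all towers $A\to A_\bullet$ in which the connectivity of $A\to A_m$ tends to infinity. They are limit diagrams of rings, and $\scr Z$ is stable under base change. It is stable under diagonals because $A_n\otimes_AA_n\to A_n\otimes_{A_m}A_n$ is a base change of the multiplication $A_m\otimes_AA_m\to A_m$, which is a retraction of a base change of $A\to A_m$. By exchanging limits, a functor $F$ preserves these towers iff it is nilcomplete, meaning that $F(A)\simeq\lim_kF(\tau_{\leq k}A)$. We conclude that the nilcomplete functors preserving the squares in $\scr Q$ form an $\infty$-topos containing the affine schemes.
\end{example}

In a large class of $\infty$-categories, the convergence of zigzags is a consequence of descent. The first step of the proof exploits the circle, as does Rasekh's construction of natural numbers \cite{RasekhN}.

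\begin{corollary}\label{cor:countable}
Let $\scr C$ be an $\infty$-category with finite limits, finite colimits, and countable coproducts. If finite colimits in $\scr C$ are van Kampen, then so are countable colimits, and the zigzags of $\scr C$ converge. In particular, if $\scr C$ is small, it admits a fully faithful exact functor to an $\infty$-topos iff its finite colimits are van Kampen.
\end{corollary}

\begin{proof}
Let $N=\coprod_\Z1$. We first show that $\coprod_\Z X\to X\times N$ is an equivalence for every $X$. Equip each side with two endomorphisms, the identity and the shift. We obtain a morphism between two parallel pairs of equivalences, that is, between two cartesian diagrams over the constant diagram $1\rightrightarrows1$. The coequalizer on the left is $X$, because the corresponding coequalizer of spaces $\Z\rightrightarrows\Z$ is contractible. By universality, the coequalizer on the right is $X\times1$. So our morphism induces an equivalence on coequalizers, and it is itself an equivalence by descent.

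In particular $N\times N\simeq\coprod_{\Z\times\Z}1$, and the diagonal of $N$ is the inclusion of a summand. Let $p\colon E\to N$ have fibers $E_n$. Pulling back along $p\times\id$, we find a decomposition $E\times N\simeq E\amalg E'$ whose first summand is the graph of $p$. Its restriction to the $n$th copy of $E$ has the form $E\simeq E_n\amalg E_n'$. The equivalence $\coprod_nE\to E\times N$ is therefore the sum of two morphisms
\[
\coprod_nE_n\to E\qquad\text{and}\qquad\coprod_nE_n'\to E',
\]
and both are equivalences since binary coproducts are van Kampen. Conversely, the fiber of any coproduct $\coprod_nX_n\to N$ over $n$ is $X_n$, as one sees by splitting off the $n$th summand. Thus $\scr C_{/N}\simeq\prod_\Z\scr C$. Passing to slices, we find that all countable coproducts are van Kampen.

Countable colimits are built from countable coproducts and pushouts \cite[Propositions 4.4.2.6 and 4.4.2.7]{HTT}, so they exist and are van Kampen. The zigzags converge by (a) and (b), and the last assertion follows from Corollary~\ref{cor:answer}.
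\end{proof}

Following Shulman and Rasekh \cite{Shulman,RasekhE}, an \emph{elementary $\infty$-topos} is a locally cartesian closed $\infty$-category with finite limits, finite colimits, and a subobject classifier, in which every morphism is a pullback of a \emph{universe}. Here a universe is a univalent morphism $p$ whose pullbacks are closed under composition, dependent products, and fiberwise finite limits and colimits. Finite colimits in an elementary $\infty$-topos are van Kampen: they are universal by local cartesian closure, and a finite cartesian diagram is classified by a cocone whose vertex is the target of a universe.

\begin{corollary}\label{cor:elementary}
A small elementary $\infty$-topos $\scr C$ admits a fully faithful exact functor to an $\infty$-topos iff the coproduct of countably many copies of $1$ exists in $\scr C$.
\end{corollary}

\begin{proof}
An exact functor preserves the circle $S^1=1\amalg_{1\amalg1}1$ and its loop object $\Omega S^1$, which in an $\infty$-topos is $\coprod_\Z1$. Since fully faithful functors reflect colimits, the condition is necessary.

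Conversely, suppose that $N=\coprod_\Z1$ exists. For a universe $p$ with target $\scr U$, let $\scr C_p\subset\scr C$ be the full subcategory of objects $E$ such that $E\to1$ is a pullback of $p$. It is closed under finite limits and finite colimits. Any finitely many objects $X_i$ lie in some $\scr C_p$: choose $p$ so that it classifies $\coprod_iX_i\to\coprod_i1$. If $N\in\scr C_p$, then $\scr C_p$ is also closed under countable coproducts. Indeed, the classifying morphisms of objects $E_n\in\scr C_p$ assemble into a morphism $N\to\scr U$, which classifies some $E\to N$ with fibers $E_n$. We have $E\simeq\coprod_nE_n$ by local cartesian closure, and $E\in\scr C_p$ because pullbacks of $p$ compose.

Consider a cone obtained from a zigzag by finitely many base changes and diagonals, and let $T\in\scr C$. The cone is constructed from finitely many objects by means of finite limits and pushouts. Choose $p$ so that $\scr C_p$ contains these objects, as well as $N$ and $T$. By Corollary~\ref{cor:countable}, the cone is a colimit cone in $\scr C_p$, so $\Map(-,T)$ takes it to a limit cone. As $T$ was arbitrary, the zigzags of $\scr C$ converge, and Corollary~\ref{cor:answer} applies.
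\end{proof}

\begin{remark}
Corollary~\ref{cor:answer} involves infinitely many conditions for each pushout. We do not know whether the diagonals can be omitted from them in general. Nor do we know whether, in the absence of universes, it suffices that $\scr C$ satisfy descent and that $\Omega S^1$ be a universal coproduct of its points.
\end{remark}

\begin{corollary}\label{cor:presentable}
Let $\scr C$ be a presentable $\infty$-category in which $\aleph_1$-filtered colimits are left exact, for example an $\aleph_1$-compactly generated one. Then $\scr C$ is an $\infty$-topos iff its finite colimits are van Kampen.
\end{corollary}

\begin{proof}
Assuming finite descent, we check the Giraud axioms \cite[Theorem 6.1.0.6]{HTT}. Coproducts are disjoint. Base change preserves countable colimits by Corollary~\ref{cor:countable}, and $\aleph_1$-filtered colimits by assumption, so it preserves all colimits. If $G_\bullet$ is a groupoid object, its d\'ecalage $G_{\bullet+1}$ is cartesian over $G_\bullet$ and has colimit $G_0$. Geometric realizations are countable colimits, hence van Kampen, and so $G_1\simeq G_0\times_{|G_\bullet|}G_0$.
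\end{proof}

\begin{example}\label{ex:sharp}
The hypothesis on filtered colimits cannot be dropped. Let $\scr D\subset\scr S$ be the $\infty$-category of $\aleph_2$-compact spaces. Apply Theorem~\ref{thm:main} to $\scr D$, with its initial object, all pushouts, and all colimit cones. We obtain an $\infty$-topos $\scr Y\subset\scr P(\scr D)$ in which $\aleph_1$-filtered colimits are computed objectwise. The restricted Yoneda functor $j\colon\scr S\to\scr Y$ preserves limits and $\aleph_2$-filtered colimits. It is exact on $\scr D$, hence exact.

Let $\scr C$ be the $\infty$-category of triples $(A,Y,jA\to Y)$ with $A\in\scr S$ and $Y\in\scr Y$. It is presentable, being a pullback of presentable $\infty$-categories along right adjoints. Its finite limits and finite colimits are computed in $\scr S\times\scr Y$, so its finite colimits are van Kampen. The functors $A\mapsto(A,jA)$ and $Y\mapsto(\emptyset,Y)$ are left adjoint to the two projections. For a set $I$ of cardinality $\aleph_1$, we therefore have
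\[
(\emptyset,*)\times\coprod_I(*,*)\simeq(\emptyset,jI)\qquad\text{and}\qquad\coprod_I(\emptyset,*)\simeq\Bigl(\emptyset,\colim_{J}jJ\Bigr),
\]
where $J$ ranges over the countable subsets of $I$. The comparison map is not an equivalence, because the identity of $I$ factors through no such $J$. So coproducts of size $\aleph_1$ are not universal in $\scr C$.
\end{example}

The known obstruction to embeddings, nonstandard natural numbers, is visible on $0$-truncated objects. Our last example shows that the obstruction can also be invisible on all truncated objects. For $m\geq0$, let $\scr X_m$ be the $\infty$-category of pairs $(A,E)$, where $A$ is a space and $E\colon A\to\prod_{n\geq m}\Sp$ is a functor. This is an $\infty$-topos by Hoyois's theorem \cite{Hoyois}, and the forgetful functors $\scr X_m\to\scr X_{m+1}$ are exact. Their colimit $\scr C$, formed in large $\infty$-categories, thus has finite limits and van Kampen finite colimits. An object $(A,E)$ of $\scr X_m$ is truncated iff $A$ is truncated and $E=0$, so the truncated objects of $\scr C$ are just the truncated spaces. In particular, $\Omega S^1=(\Z,0)$ has no proper subobject containing all its points.

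Let $E\colon\Z\to\prod_{n\geq0}\Sp$ send $k$ to the sequence whose $n$th term is the sphere spectrum if $n=k$, and zero otherwise. The projection $e\colon(\Z,E)\to(\Z,0)$ is not an equivalence in any $\scr X_m$, hence not in $\scr C$. Its fiber over each $k\in\Z$, however, becomes an equivalence in $\scr X_m$ for $m>k$. An exact functor from $\scr C$ to an $\infty$-topos takes $\Omega S^1$ to the coproduct of its points, and so it inverts $e$. The same argument applies to any small full subcategory of $\scr C$ that contains $e$ and is closed under finite limits and finite colimits. Such a subcategory satisfies descent, yet it has no conservative exact functor to an $\infty$-topos.

\begin{thebibliography}{99}

\bibitem{ABFJ} M. Anel, G. Biedermann, E. Finster, and A. Joyal, \emph{Left-exact localizations of $\infty$-topoi I: Higher sheaves}, Adv. Math. \textbf{400} (2022), 108268.

\bibitem{AHW} A. Asok, M. Hoyois, and M. Wendt, \emph{Affine representability results in $\mathbb A^1$-homotopy theory I: vector bundles}, Duke Math. J. \textbf{166} (2017).

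\bibitem{Dheer} V. Dheer, \emph{Every $\infty$-topos is a sheaf $\infty$-topos}, arXiv:2612.22604.

\bibitem{Freyd} P. Freyd, \emph{Aspects of topoi}, Bull. Austral. Math. Soc. \textbf{7} (1972).

\bibitem{GL} R. Garner and S. Lack, \emph{Lex colimits}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{Hoyois} M. Hoyois, \emph{Topoi of parametrized objects}, Theory Appl. Categ. \textbf{34} (2019).

\bibitem{Lack} S. Lack, \emph{An embedding theorem for adhesive categories}, Theory Appl. Categ. \textbf{25} (2011).

\bibitem{LT} M. Land and G. Tamme, \emph{K-theory and pushouts}, arXiv:2304.12812.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{RasekhE} N. Rasekh, \emph{A theory of elementary higher toposes}, arXiv:1805.03805.

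\bibitem{RasekhN} N. Rasekh, \emph{Every elementary higher topos has a natural number object}, Theory Appl. Categ. \textbf{37} (2021).

\bibitem{RasekhF} N. Rasekh, \emph{Filter quotients and non-presentable $(\infty,1)$-toposes}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem{Shulman} M. Shulman, \emph{Elementary $(\infty,1)$-topoi}, The $n$-Category Caf\'e, 2017.

\bibitem{SDR} K. Sojakova, F. van Doorn, and E. Rijke, \emph{Sequential colimits in homotopy type theory}, Proceedings of LICS 2020.

\bibitem{Stenzel} R. Stenzel, \emph{Higher geometric sheaf theories}, arXiv:2205.08646.

\bibitem{Voevodsky} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem{Warn} D. W\"arn, \emph{Path spaces of pushouts}, arXiv:2402.12339.

\end{thebibliography}

\end{document}
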